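\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{The Positive Heegaard Genus of Seifert Fibered Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A \emph{diagram} $(S;X,Y)$ of a closed orientable 3-manifold $M$ consists of a surface $S$ splitting $M$ into handlebodies $V$ and $W$, together with the boundaries $X$ and $Y$ of disk systems that cut $V$ and $W$ into balls. It is \emph{positive} if $S$, $X$ and $Y$ can be oriented so that every crossing of $X$ with $Y$ has sign $+1$. We call a splitting positive if it has a positive diagram. These diagrams go back to Montesinos \cite{M}, and every $M$ has one. The least genus of a positive splitting is the \emph{positive Heegaard genus} $phg(M)$. It is at least the Heegaard genus $hg(M)$.

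Hempel \cite{H} asked how the two numbers compare, and studied the question for Seifert fibered spaces with orientable base. Write $B$ for the base surface, $m$ for the number of singular fibers, and $e$ and $\eps$ for the integral and rational Euler numbers (see Section 1). He proved that $phg(M)=hg(M)$ outside two classes. The first is
\begin{equation}\tag{$*$}
\begin{gathered}
B=S^2,\quad m\ge4\text{ even},\quad |\eps|=1/(2\alpha),\\
\text{multiplicities }2,\dots,2,\alpha\text{ with $\alpha\ge3$ odd}.
\end{gathered}
\end{equation}
Here $hg(M)=m-2$, and he showed that $phg(M)=m-1$ if $m=4$ or $\alpha\ge5$. The second class consists of all the manifolds with base of genus $g>0$ and $m\le2$. For these he obtained only the bounds $2g+1\le phg(M)\le 2g+2$.

We complete the first class and treat all nonorientable bases. In the second class we find $phg(M)$ for all but at most two values of $e$, for each choice of the other invariants. If $B=S^2$ and $m\le2$, then $phg(M)=hg(M)\le1$, and we omit this case.

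\begin{thmA}
Let $M$ be a closed orientable Seifert fibered space.
\begin{enumerate}
\item If $m\ge3$, then $phg(M)=m+1-\chi(B)$. This is $hg(M)+1$ for the manifolds $(*)$ and $hg(M)$ for all others.
\item If $B$ is nonorientable, then $phg(M)=hg(M)$ for every $m\ge0$.
\item Let $B$ be orientable of genus $g>0$, and let $m\le2$.
\begin{enumerate}
\item If $m=0$ and $|e|\ge2$, or $m=1$ and $e\ne0,1$, or $m=2$ and $e\ne1$, then $phg(M)=2g+1=hg(M)$.
\item If $\eps=0$, then $phg(M)=2g+2=hg(M)+1$.
\item If $g=1$, $m=0$ and $e=\pm1$, then $phg(M)=3=hg(M)+1$.
\end{enumerate}
\end{enumerate}
\end{thmA}

This falls short of a complete classification. The manifolds it does not decide have orientable base of positive genus, $m\le2$ and $0<|\eps|\le1$. They are listed in Section 5.

The new lower bound in (1) comes from a result on horizontal splittings. Such a splitting has a page, a periodic monodromy and a rational twist $\theta$, as recalled in Section 4.

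\begin{thmB}
A horizontal splitting with $|\theta|>1$ is not positive if its page has genus one or its monodromy is a hyperelliptic involution.
\end{thmB}

This covers the minimal genus horizontal splittings left undecided in \cite[\S5, (1)]{H}. They are those of the manifolds $(*)$ with $\alpha=3$ and $m\ge6$, where $|\theta|=3/2$, and that of the homology sphere with multiplicities $2,3,7$, where $|\theta|=7/6$.

Most of the upper bounds come from the next theorem, which Hempel proved for $B=S^2$. It answers his question \cite[\S5, (3)]{H} whether all vertical splittings are positive.

\begin{thmC}
A vertical splitting of a closed orientable Seifert fibered space is positive, except possibly when $B$ is orientable of genus $g>0$ and the splitting has genus $2g+1$. In that case it is positive if its two slopes can be chosen both positive or both negative, and it is not positive if $\eps=0$.
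\end{thmC}

In Section 2 we prove Theorem C. Like Hempel, we use the freedom in the non-normalized Seifert invariants to control signs. The new point is that many parallel meridians of the fibered solid tori can replace all the vertical disks, after which the topology of the base plays almost no role. Section 3 deals with $m\le2$. In Section 4 we prove Theorem B, mainly by counting negative letters along a sequence of Stallings folds, and deduce part (1) of Theorem A. Section 5 records what remains open.

\section{Preliminaries}

Orient $M$ and let $f:M\to B$ be the fibration. Choose one or more disjoint disks in $B$ containing all the singular points, at most one in each, and choose a section of $f$ over the rest of $B$. Orient one of the disks, $P$, and orient the fiber $t$ over it so that $P$ followed by $t$ gives the orientation of $M$. Let $x$ be the section over $\partial P$, with the boundary orientation. The solid torus $f^{-1}(P)$ has a meridian $\alpha x+\beta t$ with $\alpha>0$, and we call $r_P=\beta/\alpha$ the \emph{slope} of $P$. Reversing $P$ reverses both $x$ and $t$, so it does not change the slope.

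A change of section adds integers with sum zero to the slopes. Put
\[
\eps=\sum r_P,\qquad e=-\sum\lfloor r_P\rfloor .
\]
Up to the orientation of $M$, the slopes are the non-normalized invariants of \cite{H} and $e$ is the Euler number used there. None of our statements depends on that orientation. If $B$ is orientable of genus $g$, then $b_1(M)$ is $2g+1$ when $\eps=0$ and $2g$ otherwise.

The following observation is used in \cite{H}. Its hypothesis on $\pi_1(M)$ holds for all our manifolds except $S^3$ and $S^2\times S^1$.

\begin{lemma}\label{word}
Suppose that $M=V\cup W$ is a positive splitting and $\pi_1(M)$ is not free. Then, for some basis of $\pi_1(V)$, a nonempty positive word is trivial in $\pi_1(M)$. In particular the genus of the splitting exceeds $b_1(M)$.
\end{lemma}

\begin{proof}
If $X\cap Y$ were empty, then $\pi_1(M)=\pi_1(V)$ would be free. So some component of $Y$ gives a nonconstant directed closed path in the directed graph dual to the disks bounded by $X$. This path cannot lie in a maximal tree, and collapsing such a tree turns it into a nonempty positive word. The word is nonzero in $H_1(V;\mathbb Q)$, which gives the last assertion.
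\end{proof}

We take the Heegaard genus from Boileau and Zieschang \cite[Theorems 1.1 and 2.1]{BZ}.

\begin{theorem}\label{BZ}
\begin{enumerate}
\item If $B\ne S^2$ and $m\le2$, then $hg(M)=3-\chi(B)$, except that $hg(M)=2-\chi(B)$ when $m\le1$ and $|\eps|=1/\alpha$. Here $\alpha$ is the multiplicity of the singular fiber, or $1$ if $m=0$.
\item If $m\ge3$, then $hg(M)=m+1-\chi(B)$, except possibly when $B=S^2$, $m$ is even and the multiplicities are $2,\dots,2,\alpha$ with $\alpha$ odd. In that case $m-2\le hg(M)\le m-1$, and $hg(M)=m-2$ if $|\eps|=1/(2\alpha)$.
\end{enumerate}
\end{theorem}

\section{Vertical splittings}

We use the description in \cite[\S2]{H}, which also makes sense over a nonorientable base. Take a handle decomposition of $B$, and let $D$, $F$ and $E$ be the unions of its 0-handles, 1-handles and 2-handles. Call the components of $F$ \emph{squares} and the components of $D$ and of $E$ \emph{cells}. We require each singular point to be interior to a cell, with at most one in each cell. Identify $f^{-1}(F)$ with $F\times\R/\Z$, and put
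\[
V=f^{-1}(D)\cup \bigl(F\times[-\tfrac14,\tfrac14]\bigr),\qquad
W=f^{-1}(E)\cup \bigl(F\times[\tfrac14,\tfrac34]\bigr).
\]
Each of these consists of solid tori joined by 1-handles, one for each square. The result is a \emph{vertical splitting}. If there are $n$ cells, its genus is
\[
1+\#\{\text{squares}\}=n+1-\chi(B),
\]
and every $n\ge\max\{m,2\}$ occurs. A splitting of genus one has a positive diagram made of straight lines, so we assume that $F\ne\emptyset$.

Call the components of $D\cap E$ \emph{edges}. The boundary of a cell consists alternately of edges and sides of squares. Any two cells are joined by a chain of cells with common edges, because $B-F$ is connected. Over each side of a square in $\partial P$, the torus $f^{-1}(\partial P)$ contains one attaching disk of a 1-handle of the handlebody containing $f^{-1}(P)$. We call this disk a \emph{foot}.

Extend the fiber coordinate $z\in\R/\Z$ from the squares across the edges. It is then defined up to sign, and $z=0$ is a section, which gives each cell $P$ a slope $r_P$. Changing $z$ by a full twist over an edge adds $1$ to the slope of one adjacent cell and subtracts $1$ from that of the other. So we may add any integers with sum zero to the slopes without changing the splitting.

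Orient the cells arbitrarily. Give an edge $a$ the sign $\sigma(a)=+1$ if the orientations of its two cells agree across $a$, and $\sigma(a)=-1$ otherwise. Call a cell $P$ \emph{good} if it has edges of both signs, or if all its edges have the same sign $\sigma$ and $\sigma r_P>0$.

Over $\partial P$ we fix the sign of $z$ by the fiber orientation of Section 1, and we lift heights to $\R$. The heights not occupied by feet form intervals $I_j$, $j\in\Z$, where
\[
I_j=(j+\tfrac14,j+\tfrac34)\ \text{ if }P\subset D,\qquad
I_j=(j-\tfrac14,j+\tfrac14)\ \text{ if }P\subset E.
\]
A segment over an edge, followed in the direction of $\partial P$, has \emph{jump} $k$ if it runs from some $I_j$ to $I_{j+k}$.

\begin{lemma}\label{meridians}
Let $P$ be a good cell with $N$ edges. There are $N$ disjoint meridians of $f^{-1}(P)$, each projecting monotonically around $\partial P$, with the following properties.
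\begin{enumerate}
\item They miss the feet, and each annulus between them contains exactly one foot.
\item Over each edge $a$ they consist of straight segments whose jumps $k$ satisfy $\sigma(a)k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $P\subset D$; for $P\subset E$, shift all heights by $1/2$. Let $a_1,\dots,a_N$ be the edges in order, and write $r_P=\beta/\alpha$ in lowest terms. Since $P$ is good, we can write
\[
r_P=s_1+\dots+s_N\quad\text{with}\quad \sigma(a_i)s_i>0 .
\]
After a small perturbation, the partial sums $u_i=s_1+\dots+s_i$, for $0\le i<N$, are distinct modulo $\frac1\alpha\Z$.

Foliate $f^{-1}(\partial P)$ by curves that are level over the sides of squares and rise linearly by $s_i$ over $a_i$. Every leaf is closed and has class $\alpha x+\beta t$, so it is a meridian. Over the side preceding $a_1$, each leaf occupies one coset of $\frac1\alpha\Z$. The arc $z=0$ over the side preceding $a_{i+1}$ lies on the leaf with coset $-u_i$. These $N$ arcs therefore lie on distinct leaves. Choose $N$ further leaves that separate them from one another.

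Over the sides of squares, move the chosen leaves by the increasing affine maps $(j,j+1)\to I_j$, keeping them straight over the edges. The order of all lifted heights is preserved, so this is an isotopy that avoids the $N$ arcs. Each foot contains one of those arcs, and (1) follows. A segment that originally ran from height $z$ to $z+s_i$ now has jump $\lfloor z+s_i\rfloor-\lfloor z\rfloor$. This is zero or has the sign of $s_i$, which gives (2).
\end{proof}

\begin{proposition}\label{good}
If every cell is good, the splitting is positive.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ consist of the meridians from Lemma \ref{meridians} for the cells of $D$ and of $E$ respectively. Direct each curve along the boundary of its cell, and orient $S$ as $\partial V$. The meridian disks cut the solid tori into balls with one foot each, and the 1-handles join these balls in pairs. Thus $(S;X,Y)$ is a diagram of the splitting.

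Crossings occur only over the interiors of edges. Let $a$ be an edge between $P\subset D$ and $Q\subset E$, and put $\sigma=\sigma(a)$. On $f^{-1}(a)$ use the coordinates $(u,z)$ of $P$, with $u\in[0,1]$ increasing along $\partial P$. They are positively oriented on $S$. The corresponding directions for $Q$ are those of $(-u,z)$ if $\sigma=1$, and of $(u,-z)$ if $\sigma=-1$. In both cases a segment of $Y$ with jump $l$ runs from some $I_j$ to $I_{j-l}$ as $u$ increases, when its height is measured by $z$. Its direction is that of increasing $-\sigma u$.

Take a lift of such a segment and a lift of a segment of $X$ with jump $k$. Let $\delta(u)$ be the height of the $X$-segment minus that of the $Y$-segment. For some integer $i$,
\[
\delta(0)\in(i,i+1),\qquad \delta(1)\in(i+k+l,\ i+k+l+1).
\]
If the lifts cross, then $k+l\ne0$ and the constant $\delta'$ has the sign of $k+l$. That sign is $\sigma$, by Lemma \ref{meridians}(2). The tangent vectors of $X$ and $Y$ have the form $(1,v)$ and $-\sigma(1,v-\delta')$. Their determinant is $\sigma\delta'>0$.
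\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $B$ is nonorientable or that there are at least three cells. Then the cells can be oriented so that $\sigma$ is not constant. Indeed, if $\sigma$ is constant, then after possibly reversing all of $E$ it is $+1$, so $B-F$ and hence $B$ is orientable. If $\sigma$ is constant and there are at least three cells, then one of $D$ and $E$ has two components, and we reverse just one of them.

Since the cells are connected through edges, some cell $P_0$ now has edges of both signs. It is good whatever its slope. Add integers to the other slopes to make the other cells good, and subtract their sum from the slope of $P_0$. Proposition \ref{good} applies.

There remains the case of an orientable base with two cells, where the splitting has genus $2g+1$. If both slopes are positive, orient the two cells by an orientation of $B$. If both are negative, reverse one of these orientations. Either way both cells are good. Finally, if $g>0$ and $\eps=0$, then $b_1(M)=2g+1$, and the splitting is not positive by Lemma \ref{word}.
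\end{proof}

\section{At most two singular fibers}

\begin{theorem}\label{few}
If $B$ is orientable of genus $g>0$ and $m\le2$, then $2g+1\le phg(M)\le2g+2$, and parts (3a) and (3b) of Theorem A hold.
\end{theorem}

\begin{proof}
Lemma \ref{word} gives $phg(M)\ge b_1(M)+1$, and Theorem C with three cells gives $phg(M)\le2g+2$. This recovers Hempel's bounds and shows that $phg(M)=2g+2$ when $\eps=0$.

Now use two cells. Exactly $2-m$ of the two slopes are integers. The integer parts of the slopes can be any two integers with sum $-e$. So both slopes can be made positive if $-e\ge2-m$, and both can be made negative if $-e\le-2$. These are the cases in (3a), and Theorem C gives $phg(M)=2g+1$. The values of $hg(M)$ follow from Theorem \ref{BZ}, since $|\eps|>1$ in (3a) when $m\le1$.
\end{proof}

The sign condition in Theorem C is not always necessary. The next example has $hg(M)=2$, and proves part (3c) of Theorem A.

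\begin{proposition}\label{nil}
The circle bundle over the torus with $e=\pm1$ has $phg=3$.
\end{proposition}

\begin{proof}
By Theorem \ref{few} we need only a positive diagram of genus three. Cut the torus $\R/4\Z\times\R/8\Z$ along the four slits
\[
\{\tfrac12\}\times[\tfrac52,\tfrac{13}2],\quad
\{\tfrac32\}\times[-\tfrac12,\tfrac92],\quad
\{\tfrac52\}\times[\tfrac32,\tfrac{13}2],\quad
\{\tfrac72\}\times[-\tfrac12,\tfrac72].
\]
Pair the first slit with the fourth and the second with the third. Glue the left side of each slit to the right side of its partner by a translation. This gives an oriented surface $S$ of genus three.

Let $a,b,c,d$ be the upward circles with first coordinates $0,1,2,3$, and let $X=a\cup b\cup c$. Then $S-X$ is connected. Let $Y$ be the union of the rightward horizontal curves at integer heights. All crossings have the same sign. Writing heights as subscripts, the components of $Y$ are
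\begin{align*}
Y_0&: a_7\,b_7\,c_7\,d_7,\\
Y_1&: a_0\,b_0\,d_2\,b_5\,c_5\,c_3\,c_1\,d_1\,b_4\,d_6\,a_6\,a_3,\\
Y_2&: a_1\,b_1\,d_3\,b_6\,c_6\,c_4\,c_2\,c_0\,d_0\,b_3\,d_5\,a_5\,a_2\,b_2\,d_4\,a_4 .
\end{align*}
Arcs of $a-Y$ join the upper side of $Y_i$ to the lower side of $Y_j$ for $(i,j)=(1,0),(1,2),(2,2),(2,1),(0,1)$. This connects all six sides, so $S-Y$ is connected. Hence $(S;X,Y)$ is a positive diagram of a closed orientable manifold $M'$, and
\[
\pi_1(M')=\langle a,b,c\mid abc,\ a^3b^2c^3b,\ a^2b^2c^4ba^2b\rangle .
\]

Eliminate $b=a^{-1}c^{-1}$, and put $w=ac^{-1}a^{-1}c$ and $u=ca^{-1}$. The other two relators become, up to conjugation,
\[
w\,u\,w^{-1}u^{-1}\quad\text{and}\quad w\,(cu)\,w^{-1}(cu)^{-1}.
\]
Since $u$ and $cu$ generate, these say exactly that the commutator $w$ is central. So $\pi_1(M')$ is the Heisenberg group, which is the group of the given bundle. It is not cyclic or a nontrivial free product, so $M'$ is irreducible by prime decomposition and the Poincar\'e conjecture (see \cite{MT}). Closed orientable Haken manifolds with isomorphic fundamental groups are homeomorphic \cite{W}. As $b_1(M')>0$, it follows that $M'$ is the bundle.
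\end{proof}

\begin{theorem}
If $B$ is nonorientable, then $phg(M)=hg(M)$.
\end{theorem}

\begin{proof}
Let $B$ have $k$ crosscaps. By Theorems \ref{BZ} and C, a positive vertical splitting realizes $hg(M)$ unless $m\le1$ and $|\eps|=1/\alpha$. In that case $hg(M)=k$, and we can describe $M$ using a single disk $P$, of slope $\pm1/\alpha$.

Over $\Sigma=B-\operatorname{Int}P$ take a fiber coordinate $z$, defined up to sign, that vanishes on the section. The sets $V=\{|z|\le\frac14\}$ and $W=\{|z-\frac12|\le\frac14\}$ are interval bundles over $\Sigma$, hence handlebodies of genus $k$. They meet along the double cover $\{z=\pm\frac14\}$ of $\Sigma$. The rest of their boundaries are two annuli that together bound $f^{-1}(P)$. The cores of these annuli meet the meridian $\alpha x\pm t$ once, so the annuli are parallel through $f^{-1}(P)$. Collapsing this parallelism presents $M$ as $V\cup W$. The two annuli become one annulus $A$, and in the coordinates $\partial\Sigma\times[0,1]$ we may take their identification to be a linear twist.

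Regard $\Sigma$ as a boundary connected sum of $k$ M\"obius bands. Let $X$ bound the vertical disks of $V$ over the $k$ cocores. Let $Y$ bound the vertical disks of $W$ over disjoint parallel copies of the cocores. Then $X\cap Y\subset A$. In the basis dual to either disk system, $\partial\Sigma$ represents $x_1^2\cdots x_k^2$. So each curve crosses $A$ twice in the same direction, and we can orient all the curves to cross $A$ upward. In $A$, both $X$ and $Y$ are then families of parallel, coherently directed straight segments. All their crossings have the same sign.
\end{proof}

This proves part (2) of Theorem A.

\section{Horizontal splittings}

Let $\Sigma$ be a compact oriented surface of genus $h\ge1$ with boundary $\R/\Z$. Let $\psi$ be an orientation preserving homeomorphism of $\Sigma$ of finite order $p$ that rotates $\partial\Sigma$, and let $\theta\ne0$ be a real lift of the amount of rotation. Glue two copies $V$ and $W$ of $\Sigma\times[0,1]$ by the map $\phi:\partial W\to\partial V$ given by
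\begin{gather*}
\phi(x,0)=(x,0),\qquad \phi(x,1)=(\psi(x),1),\\
\phi(x,s)=(x+\theta s,s)\quad\text{for }x\in\partial\Sigma .
\end{gather*}
This is a \emph{horizontal splitting} of genus $2h$, with \emph{page} $\Sigma$, \emph{monodromy} $\psi$ and \emph{twist} $\theta$. Up to sign, $\theta$ is the fractional Dehn twist coefficient \cite{HKM} of the associated open book.

The manifold is Seifert fibered, with the binding $\partial\Sigma\times\{1/2\}$ as a fiber. A nearby fiber goes $p$ times around the binding and $p|\theta|$ times along it, so the binding has multiplicity
\[
\alpha=p|\theta| .
\]
The base orbifold is $\Sigma/\psi$ capped by a disk with a cone point of order $\alpha$. We say that $\psi$ is \emph{hyperelliptic} if $p=2$ and the surface underlying $\Sigma/\psi$ is a disk.

We first show that a loop that winds more than once around $\partial\Sigma$ is not positive in any basis. Subwords that obstruct positivity in every basis are known in rank two; see \cite[\S4]{Sh}, and \cite{DKOO} for related work. Our proof uses Culler's transversality method \cite{C} and Stallings folds \cite{St}. The count is a directed version of bounded cancellation, as in \cite{BFH}.

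By a \emph{spine} we mean a graph without vertices of valence one that has $\Sigma$ as a regular neighborhood. Its universal cover is a tree, and each boundary component of the universal cover of $\Sigma$ retracts to a \emph{boundary line} in this tree. If the spine has $\nu$ edges, then one period of a boundary line has length $2\nu$ and covers every edge of the spine once in each direction.

\begin{lemma}\label{fold}
Let $1\ne w\in\pi_1(\Sigma)$. Suppose that, for some spine with $\nu_0$ edges, the axis of $w$ shares more than $2\nu_0$ edges with a boundary line. Then $w$ is not conjugate to a positive word in any basis of $\pi_1(\Sigma)$.
\end{lemma}

\begin{proof}
Let $c\in\pi_1(\Sigma)$ translate this boundary line by one period. If $w$ and $c$ have the same axis, then $w$ is null-homologous and the conclusion is clear. Otherwise the two axes have no common end.

We first note that in \emph{every} spine the two axes share at least a full period of $c$. The ends of $\pi_1(\Sigma)$, other than the two ends of $c$, have a $c$-invariant linear order coming from the planar universal cover of $\Sigma$. We choose its direction so that $c$ moves ends upward. For any spine, all branches leave the axis of $c$ on the same side. So the projection of ends to that axis is $c$-equivariant and weakly order preserving. If $\xi<\xi'$ are the ends of $w$, the hypothesis gives $c\xi<\xi'$. The projections of $\xi$ and $\xi'$ are therefore at least one period apart in every spine.

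Now fix a basis, and let $R$ be the corresponding rose with directed petals. Choose a homotopy equivalence $\Sigma\to R$ inducing this basis, under which $\partial\Sigma$ reads a cyclically reduced word. Make it transverse to the midpoints of the petals. Closed components of their preimage bound disks, by injectivity on $\pi_1$, and can be removed. The remaining arcs cut $\Sigma$ into pieces whose fundamental groups map trivially, and so into disks. The dual graph $G$ is a spine, say with $\nu$ edges. It has a map $G\to R$ that sends edges to edges, is an isomorphism on $\pi_1$, and immerses the boundary path. Direct the edges of $G$ by this map.

By \cite{St}, the map is a composition of folds. Each fold is a homotopy equivalence that identifies two edges at a common vertex. The two edges either both point toward that vertex or both point away from it. There are $\nu-2h$ folds. Passing to universal covers gives maps of trees
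\[
T_0\to T_1\to\dots\to T_{\nu-2h}.
\]
Each map identifies one orbit of pairs of adjacent edges, which we call partners. Let $L_j$ and $C_j$ be the axes of $w$ and $c$ in $T_j$. Each $C_j$ maps isomorphically to $C_{j+1}$. Let $n_j$ count the edges of $L_j\cap C_j$ that $L_j$ traverses against their direction; call these edges negative. Since $L_0\cap C_0$ contains a full period, $n_0\ge\nu$.

We claim that $n_{j+1}\ge n_j-1$. Take a negative edge of $L_j\cap C_j$. Unless it has a partner on $L_j$, the image of $L_j$ crosses the image of this edge exactly once. That image is then a negative edge of $L_{j+1}\cap C_{j+1}$. If it does have a partner on $L_j$, the partner is not on $C_j$, because $C_j$ embeds. The common vertex of the pair is then an endpoint of the segment $L_j\cap C_j$.

So a negative edge can be lost only at the two ends of this segment. At the initial end, the negative edge and its partner point toward their common vertex. At the terminal end they point away from it. All pairs of partners are translates of one pair, so these two losses cannot both occur. This proves the claim.

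It follows that $n_{\nu-2h}\ge2h>0$. Thus the cyclically reduced form of $w$ in the chosen basis contains a negative letter.
\end{proof}

\begin{theorem}\label{hyper}
Suppose that $h\ge2$, $\psi$ is hyperelliptic and $|\theta|>1$. Then no nonempty positive word in any basis of $\pi_1(V)$ is trivial in $\pi_1(M)$. Hence the splitting is not positive.
\end{theorem}

\begin{proof}
Put $N=2h+1\ge5$, and note that $\alpha=2|\theta|\ge3$. The orbifold group of $\Sigma/\psi$ is
\[
\Gamma=\langle q_1,\dots,q_N\mid q_1^2,\dots,q_N^2\rangle ,
\]
and $\pi_1(V)=\pi_1(\Sigma)$ is the subgroup of words of even length. The $N$-valent Cayley tree of $\Gamma$ covers a spine of $\Sigma$ with two vertices and $N$ edges. Its boundary lines are the lines that read $q_1,\dots,q_N$ cyclically.

Let $1\ne w\in\pi_1(\Sigma)$ be trivial in $\pi_1(M)$. Projecting to the base orbifold shows that $w$ lies in the normal closure of $\rho=(q_1\cdots q_N)^\alpha$ in $\Gamma$. Two distinct cyclic permutations of $\rho^{\pm1}$ have at most one initial letter in common. So these words satisfy the small cancellation condition $C'(\lambda)$ over the free product for every $\lambda>1/(\alpha N)$.

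Greendlinger's lemma for free products \cite[Theorem V.9.3]{LS} says that, under $C'(\lambda)$ with $\lambda\le1/6$, a nontrivial reduced word in the normal closure contains a subword of a relator longer than $1-3\lambda$ times the length of that relator. Apply it to a cyclically reduced conjugate of $w$, with $\lambda$ just above $1/(\alpha N)$. It shows that the axis of $w$ shares at least
\[
\alpha N-3\ge3N-3>2N
\]
edges with a boundary line. Now apply Lemmas \ref{fold} and \ref{word}.
\end{proof}

For pages of genus one, small cancellation does not always supply a long enough subword. We use the extra symmetry of a genus two surface instead.

\begin{theorem}\label{torus}
Suppose that $h=1$ and $|\theta|>1$. Then any nonseparating meridian of $V$ and any nonseparating meridian of $W$ have crossings of both signs. Hence the splitting is not positive.
\end{theorem}

\begin{proof}
Reversing the orientation of $\Sigma$ if necessary, assume $\theta>1$. Realize $\Sigma$ as a hyperbolic once-punctured torus truncated along a horocycle, with $\psi$ an isometry. The surface $S=\partial V$ is the union of $\Sigma_0=\Sigma\times\{0\}$, $\Sigma_1=\Sigma\times\{1\}$ and the annulus $A=\partial\Sigma\times[0,1]$.

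Call an oriented closed curve on $S$ \emph{straight} if it consists alternately of linear spanning arcs of $A$, called \emph{strands}, and geodesic arcs of $\Sigma_0$ or $\Sigma_1$ perpendicular to the boundary. It need not be embedded. The \emph{displacement} of a strand is its real horizontal displacement from bottom to top, regardless of its direction. Every essential meridian is homotopic to a straight curve, since $\Sigma_0$ and $\Sigma_1$ are incompressible. The map $\phi$ takes straight curves to straight curves and adds $\theta$ to each displacement.

\smallskip
\noindent\emph{Claim 1. A straight curve that is null-homotopic in $\Sigma\times[0,1]$ has a strand of displacement $\le0$ and a strand of displacement $\ge0$.}

Its projection to $\Sigma$ lifts to a closed path in the hyperbolic plane. The geodesic arcs extend to a cyclic sequence of complete geodesics $\ell_i$, in which consecutive members share an ideal endpoint. Each arc adjoins one downward and one upward strand. Direct $\ell_i$ from the former toward the latter.

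Suppose all displacements are positive. Put the common endpoint of $\ell_i$ and $\ell_{i+1}$ at $\infty$ in the upper half-plane, with positive displacement always to the east. At an upward strand, both geodesics point toward $\infty$ and $\ell_{i+1}$ lies east of $\ell_i$. At a downward strand, both point away from $\infty$ and $\ell_{i+1}$ lies west of $\ell_i$. In either case the half-plane to the right of $\ell_{i+1}$ is properly contained in the half-plane to the right of $\ell_i$. This is impossible for a cyclic sequence. The case in which all displacements are negative is symmetric.

\smallskip
\noindent\emph{Claim 2. Suppose two straight curves have strands whose displacements differ by more than $1$. Then any transverse curves homotopic to them have a crossing of the same sign as the crossings of these strands.}

The universal cover of $S$ is a tree of pieces covering $\Sigma_0$ and $\Sigma_1$, joined by strips covering $A$. A lift of a straight curve crosses each strip at most once. By hypothesis, the two strands have lifts that cross in the interior of a strip. On each side of this strip the lifted curves continue along distinct perpendiculars to one horocycle. Such perpendiculars are disjoint and end on different horocycles. So the four rays enter four different branches of the tree. The two lifted curves therefore meet exactly once and have four distinct ends. Their algebraic intersection number is unchanged by lifted homotopies, which proves the claim.

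\smallskip
Now let $\gamma$ and $\gamma'$ be straight curves homotopic to the given meridians of $V$ and $W$. By Claim 1, $\gamma$ has a strand of displacement $\le0$, and $\gamma'$ has a strand of displacement $\ge\theta>1$. Claim 2 gives a crossing of one sign.

The elliptic involution $\iota$ of $\Sigma$ is an isometry, and $\iota\times1$ restricts to a hyperelliptic involution of the genus two surface $S$. Up to isotopy, this involution preserves each nonseparating simple closed curve and reverses its direction \cite{HS}. Hence $(\iota\times1)(\gamma)$, traversed backward, is another straight curve homotopic to $\gamma$. It has a strand with the same displacement as before and the opposite direction. Claim 2 now gives a crossing of the other sign.

In any diagram of the splitting, both $X$ and $Y$ contain nonseparating curves. So no diagram is positive.
\end{proof}

Theorems \ref{hyper} and \ref{torus} together give Theorem B.

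\begin{proof}[Proof of Theorem A(1)]
Theorem C, with $m$ cells, gives $phg(M)\le m+1-\chi(B)$. So there is nothing more to prove unless $hg(M)<m+1-\chi(B)$. By Theorem \ref{BZ} this inequality holds for the manifolds $(*)$. By the same theorem, whenever it holds we have $B=S^2$, $m\ge4$ even, multiplicities $2,\dots,2,\alpha$ with $\alpha\ge3$ odd, and $hg(M)=m-2$.

Consider any splitting of genus $m-2$ of such a manifold. It has minimal genus and $M$ is irreducible, so the splitting is irreducible. Moriah and Schultens \cite{MS} proved that an irreducible splitting of an orientable Seifert space with orientable base is vertical or horizontal. Vertical splittings have genus at least $m-1$, so this one is horizontal, with $2h=m-2$. The Riemann--Hurwitz formula for $\Sigma\to\Sigma/\psi$ gives
\[
m-3=p\Bigl(\sum_i\bigl(1-\tfrac1{\alpha_i}\bigr)-1\Bigr)\ge \frac{p(m-3)}2 ,
\]
where $\alpha_i$ runs over the multiplicities of the singular fibers other than the binding. Each $\alpha_i$ divides $p$, so $p\ge2$. Therefore $p=2$, and the sum has exactly $m-1$ terms, each with $\alpha_i=2$.

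Thus $\psi$ is hyperelliptic, the binding has multiplicity $\alpha$, and $|\theta|=\alpha/2>1$. By Theorem B the splitting is not positive, and so $phg(M)=m-1$. Finally, $\psi$ acts as $-1$ on $H_1(\Sigma)$, so $H_1(M)$ has order $2^{m-2}$. This order is also $2^{m-1}\alpha|\eps|$. Hence $|\eps|=1/(2\alpha)$, and $M$ is one of the manifolds $(*)$.
\end{proof}

\section{Remarks}

(1) The closed orientable Seifert spaces for which $phg(M)$ is still undetermined have orientable base of genus $g>0$ and satisfy one of
\[
m=0,\ e=\pm1,\ g\ge2;\qquad m=1,\ e\in\{0,1\};\qquad m=2,\ e=1,\ \eps\ne0 .
\]
For each of them the value is $2g+1$ or $2g+2$. Proposition \ref{nil} shows that failure of the sign condition in Theorem C does not by itself force the larger value.

(2) Hempel \cite{H} observed that any finite group presentation can be made positive by adding one generator and one relator. Theorem \ref{hyper} gives Heegaard presentations that cannot be made positive without the extra generator, even if the basis and the relators are changed freely. His observation also means that the fundamental group alone, through the existence of positive presentations, cannot show $phg(M)\ge hg(M)+2$.

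(3) Among Seifert spaces, a difference of two can occur only when the base is orientable of positive genus, $m\le1$ and $|\eps|=1/\alpha$. We have not decided whether it does occur, nor whether $phg(M)-hg(M)$ is bounded over all 3-manifolds.

\begin{thebibliography}{DKOO}

\bibitem[BFH]{BFH} M. Bestvina, M. Feighn and M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997), 215--244.

\bibitem[BZ]{BZ} M. Boileau and H. Zieschang, \emph{Heegaard genus of closed orientable Seifert 3-manifolds}, Invent. Math. 76 (1984), 455--468.

\bibitem[C]{C} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology 20 (1981), 133--145.

\bibitem[DKOO]{DKOO} E. Dinowitz, L. Koch-Hyde, S. O'Connor and E. Olive, \emph{Growth and language complexity of potentially positive elements of free groups}, arXiv:2512.13967.

\bibitem[HS]{HS} A. Haas and P. Susskind, \emph{The geometry of the hyperelliptic involution in genus two}, Proc. Amer. Math. Soc. 105 (1989), 159--165.

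\bibitem[H]{H} J. Hempel, \emph{Positive diagrams for Seifert fibered spaces}, arXiv:math/9912087.

\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007), 427--449.

\bibitem[LS]{LS} R. Lyndon and P. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[M]{M} J. M. Montesinos, \emph{Representing 3-manifolds by a universal branching set}, Math. Proc. Cambridge Philos. Soc. 94 (1983), 109--123.

\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Amer. Math. Soc., 2007.

\bibitem[MS]{MS} Y. Moriah and J. Schultens, \emph{Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology 37 (1998), 1089--1112.

\bibitem[Sh]{Sh} V. Shpilrain, \emph{Automorphic orbits in free groups: recent progress}, arXiv:2510.00889.

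\bibitem[St]{St} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem[W]{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
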